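\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\ok}{\overline{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Good reduction and crepant resolutions}
\author{Claude}
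\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a cohomological criterion, valid in every dimension and over every field of characteristic 0, for a crepant resolution of the special fiber of a degeneration to extend to a simultaneous resolution. In equal characteristic 0, this extends from K3 surfaces to all varieties with trivial canonical bundle the criterion of Chiarellotto, Lazda and Liedtke for good reduction to descend along an unramified extension.
\end{abstract}
\maketitle

\section{Introduction}
A recurring theme in the study of degenerations is that the cohomology of a variety knows a great deal about its models. The best instance is the criterion of N\'eron, Ogg and Shafarevich: an abelian variety has good reduction exactly when its $\ell$-adic cohomology is unramified \cite{ST}. It is natural to ask for similar criteria for other varieties, starting with those whose canonical bundle is trivial.

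Here unramifiedness is not enough, for two reasons. The first is geometric: there are families of Calabi--Yau threefolds with trivial monodromy and no smooth filling \cite{CvS}. The second is arithmetic. Smooth models are not unique, so the Galois group can permute the models over an unramified extension without fixing any of them. Liedtke and Matsumoto showed that this happens for K3 surfaces \cite{LM}. Chiarellotto, Lazda and Liedtke then found the missing condition \cite{CLL}. They take a model whose special fiber has rational double points, and prove that good reduction descends if and only if the minimal resolution of this fiber and the generic fiber have isomorphic Galois representations on $\oH^2$.

Their argument uses the Weyl groups of the singularities. In higher dimension canonical singularities are not classified, crepant resolutions are not unique, and a simultaneous resolution need not exist after any base change. In this paper we show that, in characteristic 0, the criterion holds nonetheless.

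Let $B$ be a smooth connected curve over a field $k$ of characteristic 0, let $b\in B(k)$, and let $K$ be the fraction field of the henselization of $\cO_{B,b}$. A \emph{canonical degeneration} is a flat projective morphism $Z\to B$ with geometrically connected fibers, smooth away from $b$, whose fiber $Z_0$ over $b$ has Gorenstein canonical singularities. We set $X:=Z_K$. A projective crepant resolution $Y\to Z_0$ \emph{extends} if there is a smooth proper algebraic space $\cX\to B$ with a morphism $\cX\to Z$ which is an isomorphism away from $b$, and which is $Y\to Z_0$ over $b$. Finally, for $V$ proper over a field $F$ we write
\[
\oH^2(V):=\oH^2_{\text{\'et}}(V_{\overline F},\bQ_\ell(1)),\qquad
\tau(V):=\dim \oH^2(V)^{\Gal(\overline F/F)}.
\]

\begin{theorem}[Proposition \ref{prop upper bound}, Lemma \ref{lemma comparison} and Proposition \ref{prop walls}]\label{teo main}
Let $Z\to B$ be a canonical degeneration, and let $Y\to Z_0$ be a projective crepant resolution defined over $k$. Then $\tau(X)\le\tau(Y)$, and the following are equivalent:
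\begin{enumerate}
\item the resolution $Y\to Z_0$ extends;
\item $\oH^2(X)$ is unramified, and isomorphic to $\oH^2(Y)$ as a representation of $\Gal(\ok/k)$;
\item $\tau(X)=\tau(Y)$.
\end{enumerate}
\end{theorem}

There is no hypothesis on the canonical bundle of $X$, and we do not assume that a simultaneous resolution exists after a base change.

The simplest example is the family of quadrics $xy=z^2-at^mw^2$ in $\bP^3$, with $a\in k^*$ and $m\geq 1$. The special fiber is a cone, and its minimal resolution has $\tau(Y)=2$. On the other hand $\tau(X)=2$ if $at^m$ is a square in $K$, and $\tau(X)=1$ otherwise. The resolution extends only in the first case, by blowing up a divisor in one of the two rulings. So the same integer sees the geometric obstruction, which is the parity of $m$, and the arithmetic one, which is the class of $a$.

In general there is no global divisor to blow up, but there are enough divisors \'etale locally on $Z$. We show that the Galois invariant classes on $X$ produce such divisors, and that their ample models glue to a small modification of $Z$ over $k$. Condition (3) forces the special fiber of this modification to agree with $Y$ in codimension one. We then move it to $Y$ by finitely many flops.

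Our motivating application is the following. A polarized variety $(X,L)$ has \emph{good reduction} if it has a smooth proper model whose special fiber is projective, and on which $L$ extends to a nef line bundle.

\begin{theorem}[Theorem \ref{teo trivial canonical}]\label{teo intro CY}
Let $(X,L)$ be a smooth polarized variety over $k(B)$ with trivial canonical bundle, for example a Calabi--Yau or a hyperk\"ahler variety. Assume that it has good reduction at $b$ after a finite extension of $k$. Then it has a canonical reduction $Z_0$, defined over $k$. It has good reduction over $k$ if and only if $Z_0$ has a projective crepant resolution $Y$ over $k$ with $\oH^2(X_K)\cong \oH^2(Y)$ as Galois representations.
\end{theorem}

Over the complex numbers the criterion becomes topological.

\begin{theorem}[Theorem \ref{teo betti}]\label{teo intro betti}
In the setting of Theorem \ref{teo main}, assume that $k=\bC$. Then $b_2(X)\le b_2(Y)$, with equality if and only if $Y\to Z_0$ extends after a finite base change.
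\end{theorem}

Simultaneous resolutions after base change were constructed for rational double points by Brieskorn and Artin \cite{Bri, Art74}, and for symplectic varieties by Namikawa \cite{Nam}. See also \cite{KLSV} for smooth fillings of hyperk\"ahler degenerations, and \cite{Wil} for the behavior of contractions of Calabi--Yau threefolds under deformation. We are not aware of an earlier criterion for arbitrary canonical singularities, nor of one for descent in dimension greater than two. Our wall crossing argument follows the approach to flops in families of Koll\'ar--Mori \cite{KM92} and de Fernex--Hacon \cite{dFH}.

Unlike \cite{CLL}, we only treat families over algebraic curves in characteristic 0. We prove nothing in positive or mixed characteristic.

In Section \ref{section weil} we introduce Weil classes and the small modifications that they define. In Section \ref{section galois} we construct Weil classes from the cohomology of $X$. We prove Theorem \ref{teo main} in Section \ref{section resolution}, and we deduce Theorems \ref{teo intro CY} and \ref{teo intro betti} in Section \ref{section applications}.

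\subsection{Conventions}
Algebraic spaces over $k$ are separated and of finite type. Divisors have rational coefficients unless otherwise stated. A \emph{modification} is a proper birational morphism of normal algebraic spaces which is projective \'etale locally on the target. It is \emph{small} if it has no exceptional divisors. A \emph{contracted curve} of $W\to V$ is an integral curve in a fiber of $W_{\ok}\to V_{\ok}$ over a closed point. Given $U\to V$, we write $W_U:=W\times_VU$. A subscript $0$ denotes the fiber over $b$.

We follow \cite{KM98} for singularities. The results that we quote from it are \'etale local on the target and insensitive to extending $k$, so they apply to modifications.

\section{Weil classes and small modifications}\label{section weil}
In this section we construct small modifications of a canonical degeneration from divisors which exist only \'etale locally.

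\subsection{Preparatory lemmas on rational singularities}
The first lemma is well known; compare \cite[Section 12.1]{KM92}.

\begin{lemma}\label{lemma rational}
Let $\pi:W\to V$ be a modification over $\ok$, and assume that $W$ and $V$ have rational singularities. Let $F$ be the fiber over a closed point $v$. Then:
\begin{enumerate}
\item $\oH^1(F,\bQ_\ell)=0$;
\item $\oH^2(F)$ is spanned by classes of line bundles on $W_U$, for some \'etale neighborhood $U$ of $v$;
\item if a $\bQ$-Cartier divisor $D$ on $W$ has degree zero on all the curves of $F$, then over a neighborhood of $v$ the divisor $\pi_*D$ is $\bQ$-Cartier and $D=\pi^*\pi_*D$.
\end{enumerate}
\end{lemma}
\begin{proof}
We can assume that $V$ is affine, that $\pi$ is projective and, by the Lefschetz principle, that $\ok=\bC$. We have $R^i\pi_*\cO_W=0$ for $i>0$. The exponential sequence on the analytic germ of $W$ along $F$ then shows that $\oH^1(F,\bZ)=0$, and that the Picard group of this germ is $\oH^2(F,\bZ)$. This gives (1).

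By the Grothendieck existence theorem, a line bundle on the germ induces one on $W\times_V\operatorname{Spec}\widehat{\cO}_{V,v}$. By Artin approximation \cite{Art69}, there is a line bundle on some $W_U$ with the same restriction to $F$. This gives (2).

In (3), the restriction of $D$ to the projective scheme $F$ is numerically trivial, so a Cartier multiple $mD$ has trivial class in $\oH^2(F,\bZ)$. Then $\cO(mD)$ is trivial on the germ. By GAGA, near $v$ the sheaf $\pi_*\cO(mD)$ is invertible and pulls back to $\cO(mD)$.
\end{proof}

\begin{corollary}\label{cor descent of classes}
With the same assumptions, let $T\subseteq V$ be a proper closed subspace, that is, closed in $V$ and proper over $\ok$. Then $\oH^2(T)\to\oH^2(\pi^{-1}T)$ is injective. Its image consists of the classes of degree zero on all the contracted curves in $\pi^{-1}T$.
\end{corollary}
\begin{proof}
The fibers of $\pi$ are connected and have no $\oH^1$. By the Leray spectral sequence the map is injective, and its image consists of the classes which vanish on every closed fiber $F$.

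By Lemma \ref{lemma rational}(2), a class on $F$ can be written as $\sum a_ic_1(D_i)$, where the $D_i$ are $\bQ$-Cartier divisors on some $W_U$ and the $a_i\in\bQ_\ell$ are linearly independent over $\bQ$. If the class has degree zero on all the curves of $F$, so does each $D_i$. Then the class vanishes by Lemma \ref{lemma rational}(3).
\end{proof}

\begin{remark}\label{remark negativity}
Let $W\to V$ be a modification with $W$ smooth, and let $E$ be a $\bQ_\ell$-linear combination of exceptional divisors. If $E$ has degree zero on all contracted curves, then $E=0$. If these degrees are rational, then $E$ has rational coefficients. Both statements follow from the negativity lemma \cite[Lemma 3.39]{KM98}, by applying $\bQ$-linear maps $\bQ_\ell\to\bQ$ to the coefficients.
\end{remark}

\subsection{Weil classes}
\begin{notation}
Until the end of Section \ref{section resolution}, we fix a canonical degeneration $Z\to B$. The variety $Z$ is Gorenstein, and it has rational singularities by \cite{Elk}. Hence it has canonical singularities \cite[Corollary 5.24]{KM98}.
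\end{notation}

We need the following consequence of the minimal model program. It follows from \cite[Corollaries 1.1.5 and 1.1.9]{BCHM}, applied to a small $\bQ$-factorialization, together with \cite[Lemma 6.2]{KM98}.

\begin{theorem}[Birkar--Cascini--Hacon--McKernan]\label{teo bchm}
Let $U$ be an affine variety with canonical singularities.
\begin{enumerate}
\item For every Weil divisor $\Delta$ on $U$, there is a unique small modification $U^\Delta\to U$ on which the strict transform of $\Delta$ is $\bQ$-Cartier and ample over $U$.
\item Given Weil divisors $\Delta_1,\dots,\Delta_r$, one can partition $\bQ^r$ into finitely many relatively open rational polyhedral cones, on each of which $(a_i)\mapsto U^{\sum a_i\Delta_i}$ is constant.
\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{Weil class} $\nu$ on $Z$ consists of an \'etale surjection $U\to Z$ from an affine scheme, and a Weil divisor $\Delta$ on $U$ whose two pull-backs to $U\times_ZU$ differ by a $\bQ$-Cartier divisor.

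If $Z'\to Z$ is a small modification, we say that $\nu$ is \emph{$\bQ$-Cartier} on $Z'$ if the strict transform of $\Delta$ on $Z'_U$ is $\bQ$-Cartier. We say that $\nu$ is \emph{ample} (resp.\ \emph{nef}) on $Z'$ if this transform is moreover ample (resp.\ nef) over $U$.
\end{definition}

We allow ourselves to refine $U$, so we can form linear combinations of Weil classes. A Weil class which is $\bQ$-Cartier on $Z'$ has a well defined degree on each contracted curve of $Z'\to Z$.

\begin{proposition}\label{prop models}
Let $\nu$ be a Weil class on $Z$.
\begin{enumerate}
\item There is a unique small modification $Z^\nu\to Z$ on which $\nu$ is ample. It is an isomorphism away from $Z_0$.
\item The morphism $Z^\nu_0\to Z_0$ is a crepant modification. Both $Z^\nu$ and $Z^\nu_0$ have canonical, hence rational, singularities.
\end{enumerate}
Moreover, any finite set of Weil classes is $\bQ$-Cartier on $Z^\nu$ for a suitable $\nu$.
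\end{proposition}
\begin{proof}
By uniqueness, the formation of $U^\Delta$ commutes with \'etale base change, and it is unchanged by adding a $\bQ$-Cartier divisor to $\Delta$. So the two pull-backs of $U^\Delta$ to $U\times_ZU$ are isomorphic. The cocycle condition holds, since it holds on a dense open subset. Hence $U^\Delta$ descends to an algebraic space $Z^\nu$ over $Z$. The morphism $Z^\nu\to Z$ is an isomorphism over the smooth locus, where $\Delta$ is already $\bQ$-Cartier. This proves (1).

A small modification is crepant, so $Z^\nu$ is canonical. The Cartier divisor $Z_0^\nu$ is the strict transform of $Z_0$. By inversion of adjunction \cite[Theorem 5.50]{KM98} the pair $(Z,Z_0)$ is plt, and therefore so is $(Z^\nu,Z^\nu_0)$. Then $Z_0^\nu$ is normal \cite[Proposition 5.51]{KM98}, and it is crepant over $Z_0$ by adjunction. This proves (2).

For the last statement, choose $\nu$ in a cone of maximal dimension in Theorem \ref{teo bchm}(2). The classes in this cone are $\bQ$-Cartier on $Z^\nu$, and their span contains the given ones.
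\end{proof}

All our Weil classes will come from intersection numbers.

\begin{definition}
Let $\pi:W\to Z$ be a modification, and let $\phi$ be a $\bQ$-valued function on its contracted curves. We call $\phi$ \emph{divisorial} if every closed point of $Z_{\ok}$ has an \'etale neighborhood $U$, with a $\bQ$-Cartier divisor $D$ on $W_U$ whose degrees on the contracted curves are given by $\phi$. We then say that $D$ \emph{represents} $\phi$.
\end{definition}

\begin{lemma}\label{lemma functions}
Assume that $W$ has rational singularities, and that $\phi$ is divisorial and invariant under $\Gal(\ok/k)$. Then there are an affine \'etale cover $U\to Z$ over $k$ and a divisor $D$ on $W_U$ representing $\phi$. The pair $(U,\pi_*D)$ is a Weil class.
\end{lemma}
\begin{proof}
By quasi-compactness, we can find such a cover and such a divisor over a finite Galois extension of $k$. Regard $U$ as a scheme over $k$. Then $U_{\ok}$ is the disjoint union of the conjugates of the original cover, and the conjugates of $D$ represent the conjugates of $\phi$, which are all equal to $\phi$.

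The two pull-backs of $D$ over $U\times_ZU$ have the same degrees on contracted curves. By Lemma \ref{lemma rational}(3), their push-forwards differ by a $\bQ$-Cartier divisor.
\end{proof}

\section{From Galois invariant classes to Weil classes}\label{section galois}
In this section we find a small modification of $Z$ to which all the Galois invariant classes of $X$ extend.

\begin{notation}
We fix a projective resolution $\pi:W\to Z$ which is an isomorphism away from $Z_0$. We denote by $I\subseteq\Gal(\overline K/K)$ the inertia group, and by $G:=\Gal(\ok/k)$ the quotient. The specialization map $\spe:\oH^2(W_0)\to\oH^2(X)^I$ is $G$-equivariant.
\end{notation}

\begin{lemma}\label{lemma invariant cycles}
The map $\oH^2(W_0)^G\to \oH^2(X)^{\Gal(\overline K/K)}$ is surjective.
\end{lemma}
\begin{proof}
By the decomposition theorem \cite[Th\'eor\`eme 6.2.5]{BBD}, the direct image of $\bQ_\ell$ under $W_{\ok}\to B_{\ok}$ is a direct sum of shifted sheaves of two kinds: sheaves supported at $b$, and sheaves $j_*\mathcal V$, where $j$ is the inclusion of the complement of $b$ and $\mathcal V$ is lisse. Therefore $\spe$ is surjective. Moreover, a class in its kernel, viewed on the base change of $W$ to the strict henselization of $\cO_{B,b}$, vanishes on the complement of the special fiber. By purity, it is a combination of the components of $(W_0)_{\ok}$. The class of the whole fiber is zero, so the kernel of $\spe$ is spanned by the exceptional divisors of $\pi$.

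Let now $\alpha\in\oH^2(W_0)$ be a lift of a Galois invariant class. For $\sigma\in G$, the class $\sigma\alpha-\alpha$ is a combination of exceptional divisors. By Remark \ref{remark negativity}, such a combination is determined by its degrees on a fixed finite set of contracted curves. If $\sigma$ preserves each of these curves, the degrees of $\sigma\alpha-\alpha$ on them vanish, so $\sigma\alpha=\alpha$. Hence $\alpha$ has a finite orbit, and the average of this orbit is an invariant lift.
\end{proof}

\begin{lemma}\label{lemma decomposition}
Let $\alpha\in\oH^2(W_0)^G$. There are finitely many $a_i\in\bQ_\ell$ and $G$-invariant divisorial functions $\phi_i$ such that
\[
\alpha\cdot C=\sum_i a_i\phi_i(C)
\]
for every contracted curve $C$ of $\pi$.
\end{lemma}
\begin{proof}
Let $z$ be a closed point of $(Z_0)_{\ok}$. By Lemma \ref{lemma rational}(2), there are an \'etale neighborhood $(U,u)$ of $z$ in $Z_{\ok}$, line bundles $L_j$ on $W_U$, and $\lambda_j\in\bQ_\ell$, such that $\alpha-\sum \lambda_jc_1(L_j)$ vanishes on the fiber over $u$. This class defines a section of the constructible sheaf $R^2\pi_*\bQ_\ell(1)$ over $U_0$. The support of a section is closed. So after shrinking $U$ we have
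\[
\alpha\cdot C=\sum_j \lambda_j(L_j\cdot C)
\]
for every contracted curve over $U$.

Finitely many of these neighborhoods cover $(Z_0)_{\ok}$. Let $\{a_i\}$ be a $\bQ$-basis of the subspace of $\bQ_\ell$ spanned by all the $\lambda_j$ that occur. Define $\phi_i(C)$ as the coordinates of $\alpha\cdot C$ in this basis. These functions are invariant because $\alpha$ is. Over each $U$ they are represented by rational combinations of the $L_j$, and away from $Z_0$ there are no contracted curves.
\end{proof}

\begin{proposition}\label{prop upper bound}
There is a Weil class $\nu$ on $Z$ such that $\tau(X)\le\tau(Z_0^{\nu})$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lemma decomposition} to each element of a basis of $\oH^2(W_0)^G$. By Lemma \ref{lemma functions}, the resulting functions $\phi_i$ are represented by divisors $D_i$ on a common $W_U$, and they define Weil classes $(U,\pi_*D_i)$. By Proposition \ref{prop models}, these are all $\bQ$-Cartier on some $Z':=Z^{\nu}$. Resolving the graph of $W\dashrightarrow Z'$, we obtain a diagram of modifications
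\[
\begin{tikzcd}
W' \ar[r,"r"] \ar[d,"\pi'"'] & W \ar[d,"\pi"]\\
Z' \ar[r] & Z
\end{tikzcd}
\]
where $W'$ is smooth and all the arrows are isomorphisms away from $b$.

Let $D_i'$ be the strict transform of $\pi_*D_i$ on $Z'_U$. As $Z'\to Z$ is small, the divisor
\[
E_i:=r^*D_i-\pi'^*D_i'
\]
is $\pi'$-exceptional. Its degree on a curve $C$ contracted by $\pi'$ is $\phi_i(r_*C)$, where $\phi_i$ is extended linearly. By Remark \ref{remark negativity} these degrees determine $E_i$. So its two pull-backs over $U\times_ZU$ agree, and it descends to a divisor on $W'$, defined over $k$.

Let $\alpha$ be an element of our basis, and write $\alpha\cdot C=\sum a_i\phi_i(C)$. The invariant class
\[
r^*\alpha-\sum_i a_ic_1(E_i)\in\oH^2(W_0')
\]
has degree zero on the curves contracted by $\pi'$. By Corollary \ref{cor descent of classes} it is the pull-back of a unique class $\beta\in\oH^2(Z_0')$, which is therefore invariant. The $E_i$ lie over $b$, so $\beta$ and $\alpha$ have the same image in $\oH^2(X)$. By Lemma \ref{lemma invariant cycles}, the map $\oH^2(Z'_0)^G\to\oH^2(X)^{\Gal(\overline K/K)}$ is surjective.
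\end{proof}

\section{From the equality to the simultaneous resolution}\label{section resolution}
In this section we prove Theorem \ref{teo main}, in two steps. First we compare $Y$ with the special fiber given by Proposition \ref{prop upper bound}. Then we change the Weil class until the two agree.

\begin{notation}
We fix a projective crepant resolution $Y\to Z_0$, and an ample divisor $H$ on $Y$, both defined over $k$.
\end{notation}

\begin{remark}\label{remark divisors}
If $Y'\to Z_0$ is a crepant modification, then every prime divisor of $Y'$ is also a divisor of $Y$. Indeed, it has discrepancy zero over $Y$, whereas exceptional divisors over a smooth variety have positive discrepancy.
\end{remark}

\subsection{Base step: comparing the special fibers}
\begin{lemma}\label{lemma comparison}
Let $Y'\to Z_0$ be a crepant modification. Then $\tau(Y')\le\tau(Y)$. If equality holds, then $Y'\dashrightarrow Y$ is an isomorphism in codimension one, and the strict transform $H'$ of $H$ on $Y'$ is $\bQ$-Cartier.
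\end{lemma}
\begin{proof}
Let $p:V\to Y'$ and $q:V\to Y$ be a common resolution over $k$. By Remark \ref{remark divisors}, every $q$-exceptional divisor is $p$-exceptional. Let $S$ be the set of prime divisors of $V_{\ok}$ which are exceptional for $p$ but not for $q$. Consider the equivariant map
\[
\theta:\oH^2(Y')\oplus\bQ_\ell^S\longrightarrow\oH^2(Y),\qquad
(\beta,E)\longmapsto q_*\bigl(p^*\beta+c_1(E)\bigr).
\]

We claim that $\theta$ is injective. As $V$ and $Y$ are smooth, the kernel of $q_*$ is spanned by the $q$-exceptional divisors. So if $\theta(\beta,E)=0$, then $p^*\beta+c_1(E+E')=0$ for a $\bQ_\ell$-combination $E'$ of $q$-exceptional divisors. Remark \ref{remark negativity}, applied to $p$, gives $E=E'=0$. Then $\beta=0$ by Corollary \ref{cor descent of classes}.

Taking invariants, we obtain
\[
\tau(Y')+|S/G|\le\tau(Y).
\]
Assume that $\tau(Y')=\tau(Y)$. Then $S$ is empty, so $Y'$ and $Y$ agree in codimension one. Moreover, the invariant class $c_1(H)$ is in the image of $\theta$. Hence $c_1(q^*H)=p^*\beta+c_1(E')$, for some $\beta$ and some $\bQ_\ell$-combination $E'$ of exceptional divisors. By Remark \ref{remark negativity}, the coefficients of $E'$ are rational. The divisor $q^*H-E'$ has degree zero on the curves contracted by $p$, so its push-forward $H'$ is $\bQ$-Cartier by Lemma \ref{lemma rational}(3).
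\end{proof}

\begin{lemma}\label{lemma extension}
Let $\nu$ be a Weil class, and let $H'$ be a $\bQ$-Cartier divisor on $Z_0^\nu$. Then there is a Weil class $\mu$, which is $\bQ$-Cartier on $Z^\nu$, such that $\mu\cdot C=H'\cdot C$ for every contracted curve $C$ of $Z^\nu\to Z$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma functions}, it suffices to show that $C\mapsto H'\cdot C$ is divisorial. Let $F$ be the fiber over a closed point of $(Z_0)_{\ok}$. By Lemma \ref{lemma rational}(2), applied to $Z^\nu\to Z$, we can write
\[
c_1(H')|_F=\sum_i a_ic_1(D_i)|_F,
\]
where the $D_i$ are $\bQ$-Cartier divisors on some $Z^\nu_U$. We can arrange that $a_1=1$ and that the $a_i$ are linearly independent over $\bQ$. Then $D_1$ and $H'$ have the same degrees on the curves of $F$. By Lemma \ref{lemma rational}(3), applied to $Z_0^\nu\to Z_0$, the same holds on all nearby fibers.
\end{proof}

\subsection{Inductive step: crossing the walls}
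\begin{proposition}\label{prop walls}
Let $\nu$ be a Weil class. Assume that $Z_0^\nu\dashrightarrow Y$ is an isomorphism in codimension one, and that the strict transform $H'$ of $H$ on $Z_0^\nu$ is $\bQ$-Cartier. Then $Y\to Z_0$ extends.
\end{proposition}
\begin{proof}
Let $\mu$ be as in Lemma \ref{lemma extension}, and set $\nu_s:=(1-s)\nu+s\mu$ for rational $s\in[0,1]$. By Theorem \ref{teo bchm}(2), there are rational numbers $0=s_0<s_1<\dots<s_n=1$ such that $Z^{\nu_s}$ is a fixed modification $\cX_i$ for $s_{i-1}<s<s_i$. Both $\nu$ and $\mu$ are $\bQ$-Cartier on each $\cX_i$. Since ampleness is open, $\cX_1=Z^\nu$.

Let $Y_i$ be the special fiber of $\cX_i$. We will show that $Y_n\dashrightarrow Y$ is an isomorphism. This suffices, as then $\cX_n\to B$ is flat and proper with smooth fibers. The statement is \'etale local on $Z$. So we replace $Z$ with an affine \'etale cover on which $\nu$ and $\mu$ are divisors.

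We prove by induction on $i$ that
\begin{itemize}
\item[$(*_i)$] the map $\cX_1\dashrightarrow\cX_i$ is an isomorphism between open subsets which contain all the codimension one points of $Y_1$ and of $Y_i$.
\end{itemize}
This is clear for $i=1$. Assume $(*_i)$, and let $H_i$ be the strict transform of $H$ on $Y_i$. Observe that:
\begin{enumerate}
\item $H_i$ is $\bQ$-Cartier, and it has the same degrees as $\mu$ on contracted curves. Indeed, by Lemma \ref{lemma rational}(3), the class $\mu|_{Y_1}-H_1$ is pulled back from $Z_0$. By $(*_i)$ and the normality of $Y_i$, so is $\mu|_{Y_i}-H_i$.
\item For $m$ sufficiently divisible, the base locus of $|mH_i|$ has codimension at least two in $Y_i$. Indeed, $|mH|$ is free, and $Y_i$ and $Y$ agree in codimension one.
\end{enumerate}

Suppose that $i<n$. The class $\nu_{s_i}$ is nef on $\cX_i$ and on $\cX_{i+1}$, which are crepant over $Z$. By the basepoint-free theorem \cite[Theorem 3.24]{KM98} it is semiample on both, so we have morphisms
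\[
\begin{tikzcd}
\cX_i \ar[dr,"c"'] \ar[rr,dashed] & & \cX_{i+1} \ar[dl,"c^+"]\\
 & Z^{\nu_{s_i}}. &
\end{tikzcd}
\]
Let $C$ be a curve contracted by $c$. The affine function $s\mapsto\nu_s\cdot C$ vanishes at $s_i<1$ and is positive just before $s_i$. Therefore $H_i\cdot C=\mu\cdot C<0$, and $C$ lies in the base locus of $|mH_i|$. By (2), the exceptional locus $\Sigma$ of $c$ has codimension at least two in $Y_i$.

On the complement of $c(\Sigma)$ all the classes $\nu_s$ are $\bQ$-Cartier. One of them is ample for the small modification $c^+$, so $c^+$ is an isomorphism over this complement. It remains to check that no prime divisor $P$ of $Y_{i+1}$ maps into $c(\Sigma)$. By Remark \ref{remark divisors}, $P$ is a divisor of $Y$, hence of $Y_i$. There it is not contained in $\Sigma$, so its image in $Z^{\nu_{s_i}}$ is not contained in $c(\Sigma)$. This proves $(*_{i+1})$.

Finally, $\mu=\nu_1$ is nef on $\cX_n$. By (1), the divisor $H_n$ is nef over $Z_0$, hence semiample by the basepoint-free theorem. Its section ring is that of $H$, so it defines a morphism $Y_n\to Y$. This is a small modification of a smooth variety, and thus an isomorphism.
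\end{proof}

\begin{proof}[Proof of Theorem \ref{teo main}]
Let $\nu$ be the class of Proposition \ref{prop upper bound}. By Proposition \ref{prop models} and Lemma \ref{lemma comparison},
\[
\tau(X)\le\tau(Z_0^\nu)\le\tau(Y).
\]
The implication (1)$\Rightarrow$(2) is smooth and proper base change, and (2)$\Rightarrow$(3) is clear. If (3) holds, then $\tau(Z_0^\nu)=\tau(Y)$. By Lemma \ref{lemma comparison} the hypotheses of Proposition \ref{prop walls} are satisfied, and we obtain (1).
\end{proof}

\section{Descent and base change}\label{section applications}
In this section we apply Theorem \ref{teo main}, first to extensions of the residue field, and then to ramified extensions.

\subsection{Descent of good reduction}
\begin{notation}
In this subsection $X$ is a smooth, projective and geometrically connected variety over $k(B)$ with trivial canonical bundle, and $L$ is an ample line bundle on it. We shrink $B$ around $b$ when needed.

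For a finite extension $l/k$, a \emph{good model over $l$} is a smooth proper algebraic space $\cX\to B_l$ with generic fiber $X_{l(B)}$, such that $\cX_0$ is projective and $L$ extends to a line bundle $\cL$ which is nef on $\cX_0$.
\end{notation}

For K3 surfaces the following construction is the one of \cite{LM, CLL}.

\begin{lemma}\label{lemma canonical model}
Let $\cX$ be a good model over a finite Galois extension $l/k$. Then the relative $\Proj$ of the section algebra of $\cL$ descends to a canonical degeneration $Z\to B$ with generic fiber $X$, which depends only on $(X,L)$. The induced map $\cX_0\to(Z_0)_l$ is a projective crepant resolution.
\end{lemma}
\begin{proof}
The fiber $\cX_0$ is irreducible, so after shrinking $B$ the canonical bundles of $\cX$ and $\cX_0$ are trivial. The restriction $\cL_0$ is nef with positive top self-intersection, hence big. It is semiample by the basepoint-free theorem, and $\oH^1(\cX_0,\cL_0^m)=0$ for $m>0$ by Kawamata--Viehweg vanishing.

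So sections lift from $\cX_0$, and $\cL$ is semiample over $B_l$. The $\Proj$ of its section algebra is flat and projective over $B_l$, with special fiber $\Proj\bigoplus_m\oH^0(\cX_0,\cL_0^m)$. This fiber is normal and it is a birational image of $\cX_0$. Hence its canonical divisor is trivial and $\cX_0$ is a crepant resolution of it. In particular, it has Gorenstein canonical singularities.

Any two good models over $l$ are isomorphic in codimension one. Indeed, their volume forms are regular on both models, so they differ by a unit at $b$. On a common resolution they then have the same zeros, which are the exceptional divisors over either model. Thus the valuation $v$ of the function field defined by $\cX_0$ does not depend on $\cX$. In particular it is invariant under $\Gal(l/k)$.

Write $L=\cO(D)$, and take for $\cL$ the line bundle of the closure of $D$. Over the local ring at $b$, the sections of $\cL^m$ are
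\[
\{s\in\oH^0(X_{l(B)},\cO(mD)) : v(s)\ge0\}.
\]
So the section algebra is independent of $\cX$ and stable under $\Gal(l/k)$, and it descends to $k$. To compare two different extensions $l$, we pass to their compositum.
\end{proof}

We call $Z_0$ the \emph{canonical reduction} of $(X,L)$.

\begin{theorem}\label{teo trivial canonical}
Assume that $(X,L)$ has a good model over a finite extension of $k$. The following are equivalent:
\begin{enumerate}
\item $(X,L)$ has a good model over $k$;
\item $Z_0$ has a projective crepant resolution $Y$ over $k$ with $\oH^2(X_K)\cong\oH^2(Y)$ as Galois representations;
\item $Z_0$ has a projective crepant resolution $Y$ over $k$ with $\tau(X_K)=\tau(Y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\cX$ is a good model over $k$, then $Y=\cX_0$ satisfies (2), by Lemma \ref{lemma canonical model} and smooth and proper base change. Clearly (2) implies (3). If (3) holds, Theorem \ref{teo main} gives a smooth proper model $\cX\to Z$ with special fiber $Y$. A power of the extension of $L$ to $\cX$ is pulled back from a relatively ample line bundle on $Z$, so it is nef on $Y$.
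\end{proof}

Since the criterion only involves dimensions of invariants, it can be checked on cyclic subgroups. This holds for any canonical degeneration.

\begin{corollary}
In the setting of Theorem \ref{teo main}, let $l/k$ be a finite Galois extension with group $\Gamma$. If $Y\to Z_0$ extends over $l^C$ for every cyclic subgroup $C\subseteq\Gamma$, then it extends over $k$.
\end{corollary}
\begin{proof}
Let $A\subseteq\oH^2(Z_K)$ and $A'\subseteq\oH^2(Y)$ be the subspaces fixed by the absolute Galois groups of $K\otimes_kl$ and of $l$ respectively. They are representations of $\Gamma$, and $\dim A^C=\dim A'^C$ for every cyclic $C$. By Artin's induction theorem, the trivial character of $\Gamma$ is a rational combination of the characters $\operatorname{Ind}_C^\Gamma 1$. By Frobenius reciprocity $\dim A^\Gamma=\dim A'^\Gamma$, which is condition (3) of Theorem \ref{teo main}.
\end{proof}

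\subsection{Resolutions after base change}
\begin{theorem}\label{teo betti}
Let $Z\to B$ be a canonical degeneration over $\bC$, let $X=Z_K$, and let $Y\to Z_0$ be a projective crepant resolution. Then $b_2(X)\le b_2(Y)$, with equality if and only if $Y\to Z_0$ extends after a finite base change. In that case the smooth fibers of $Z\to B$ are diffeomorphic to $Y$.
\end{theorem}
\begin{proof}
A finite base change, restricted to a neighborhood of a point over $b$, gives a canonical degeneration with the same special fiber. So we can assume that the monodromy on $\oH^2(X)$ is unipotent. We claim that it is then trivial.

Rational singularities are Du Bois \cite{Kov}. By Steenbrink's theorem on degenerations with Du Bois special fiber \cite{Ste}, the map from $\oH^2(Z_0,\bC)$ to the limit mixed Hodge structure is an isomorphism on the components of type $(p,q)$ with $pq=0$. By Corollary \ref{cor descent of classes}, $\oH^2(Z_0,\bC)$ injects into $\oH^2(Y,\bC)$, so it is pure of weight two. Hence the limit has no components of type $(0,0)$, $(1,0)$ or $(0,1)$, that is, nothing of weight less than two. Its weight filtration is the monodromy filtration, so the monodromy is trivial.

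Now $\tau(X)=b_2(X)$ and $\tau(Y)=b_2(Y)$, and the first statement follows from Theorem \ref{teo main}. The second is Ehresmann's theorem.
\end{proof}

\begin{remark}
The projectivity of $Y$ cannot be dropped. Let $Z_0\subseteq\bP^4$ be a quintic threefold with a single node, and let $Z$ be a smoothing of it by quintics. The small resolutions $Y$ of $Z_0$ are algebraic spaces with $b_2(Y)=1=b_2(X)$. They do not extend after any base change, since $b_3(Y)=202$ and $b_3(X)=204$.

It would be desirable to know whether Theorem \ref{teo main} holds in mixed characteristic. Our proof uses characteristic 0 for resolution of singularities, for the results of the minimal model program, and for Lemmas \ref{lemma rational} and \ref{lemma invariant cycles}.
\end{remark}

\end{document}
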